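# The Doyen–Wilson theorem for every cycle length, and Alspach's problem for large complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $m,u,v$, when an $m$-cycle system of order $u$ embeds in one of order $v$. We also prove that, with finitely many exceptions, a complete bipartite graph decomposes into cycles of arbitrary prescribed lengths whenever the obvious necessary conditions hold.

## 1. Introduction

Bryant, Horsley and Pettersson [4] solved Alspach's problem: $K_n$ ($n$ odd) and $K_n-I$ ($n$ even, $I$ a perfect matching) decompose into cycles of any lengths between $3$ and $n$ that have the correct sum. For complete graphs with a hole and for complete bipartite graphs, the general results are limited to short cycles. For example, Horsley and Hoyte [13] treat $K_{u+w}-K_u$ when $w\ge10$, every length is at most $\min(u,w)$, and the largest length is at most three times the next. We prove two theorems that allow long cycles.

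### Embedding cycle systems

An *$m$-cycle system* of order $u$ is a decomposition of $K_u$ into $m$-cycles. It embeds in a system of order $v$ exactly when $K_v-K_u$ decomposes into $m$-cycles. The following conditions are necessary [6, 13].

- **(N1)** $u$ and $v$ are odd.
- **(N2)** $m$ divides $\binom v2-\binom u2$.
- **(N3)** $(v-m)(v-1)\ge u(u-1)$, since at least $(v-1)/2$ cycles are needed.
- **(N4)** If $m$ is odd, then $(m-1)(v-u-1)\ge 2u$, since each cycle has an edge disjoint from the hole.

Doyen and Wilson [8] solved the embedding problem for $m=3$ in 1973. Bryant, Rodger and Spicer reached $m\le14$ [5, 6]. The best previous results show that (N1)–(N4) suffice for a decomposition in these cases:

- $m$ is even, $u\ge m+1$ and $v-u\ge m$ (Horsley [11]);
- $m$ is odd, and either $m\le15$, or $u\ge m-2$ and $v-u\ge m+1$ (Horsley and Hoyte [12]).

The paper [12] also solves the embedding problem when $m$ is an odd prime power. In general the range $v-u<m$ remained open.

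**Theorem A.** *Let $v>u\ge m\ge3$. Then $K_v-K_u$ decomposes into $m$-cycles if and only if (N1)–(N4) hold.*

Every $m$-cycle system of order $u>1$ has $u\ge m$, so this settles the embedding problem with no exceptions.

**Corollary.** *An $m$-cycle system of order $u>1$ embeds in one of order $v>u$ if and only if (N1)–(N4) hold.*

### Complete bipartite graphs

Let $p\le q$. Write $K^*_{p,q}$ for $K_{p,q}$ if $p,q$ are even, and for $K_{p,p}-I$ if $p=q$ is odd. Sotteau [16] settled decompositions of $K_{p,q}$ into cycles of one length, and Chou, Fu and Huang [7] settled lengths in $\{4,6,8\}$. See [11] for other special cases. The best general result is Horsley's [11]. It requires the largest length to be at most three times the next, and the two largest to sum to at most $2p+2$ (at most $2p$ if $p=q$).

**Theorem B.** *There is $n_0$ such that, whenever $q\ge n_0$, the graph $K^*_{p,q}$ decomposes into cycles of lengths $m_1,\dots,m_t$ if and only if every $m_i$ is even, $4\le m_i\le 2p$, and $\sum m_i=|E(K^*_{p,q})|$.*

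Some bound on $q$ is needed, because $K_{4,4}$ has no decomposition with lengths $4,4,8$. We do not compute $n_0$, and we do not settle the mixed-length problem for $K_v-K_u$.

The two proofs are independent. Theorem A (Sections 2 and 3) combines the switching idea of Bryant, Horsley and Maenhaut [3] with Hilton's amalgamation idea [10]. Theorem B (Section 4) uses Horsley's merging lemma and decomposition theorems of Keevash and Granet.

## 2. Two switching lemmas

Vertices $\alpha,\beta$ are *twins* if they have the same neighbours outside $\{\alpha,\beta\}$. Let $E_{\alpha\beta}$ be the set of edges with exactly one end in $\{\alpha,\beta\}$. The first lemma is of a standard type (compare [2, 10]).

**Lemma 1.** *Let $T$ be a set of pairwise twins in an edge-coloured simple graph, and let some colours be grouped into disjoint families. The edges meeting $T$ can be recoloured, preserving the size of each colour and its degrees outside $T$, so that:*

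1. *in each colour, and in the union of each family, the degrees on $T$ differ by at most $1$;*
2. *if a colour has degree sum $2|T|$ on $T$ and even degrees outside $T$, then $T$ lies in one component of that colour.*

*Proof.* Let $\alpha,\beta\in T$, and choose disjoint pairs in $E_{\alpha\beta}$. Together with the pairs $\{\alpha z,\beta z\}$ they form a union of two matchings, which is bipartite. So we can reattach these coloured edges to $\alpha$ and $\beta$, keeping the same underlying graph, so that each chosen pair has one edge at each of $\alpha,\beta$.

Pair as many edges as possible within each colour, and then pair as many leftover edges as possible within each family. After reattachment, the degrees at $\alpha$ and $\beta$ differ by at most $1$ in every colour and family. Hence a colouring that minimises the sum of the squares of all these degrees satisfies statement 1.

Among the minimisers, minimise the total number of nontrivial components of the colours in statement 2. These colours have degree $2$ throughout $T$. Suppose that one of them separates $\alpha$ from $\beta$. Repeat the operation, pairing the edges of each colour in statement 2 as follows.

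- If $\alpha,\beta$ lie in one component, split an Euler tour into two $\alpha$–$\beta$ trails. Pair the end edges of each trail that has more than one edge.
- Otherwise pair the two edges at $\alpha$, and the two edges at $\beta$.

A component of the first kind stays connected, and two components of the second kind merge. This contradicts minimality. ∎

Now let $G=K_{U\cup W}-K_U$ with $|W|=w=2h$. Vertices of $U$ are *hole vertices*, and edges inside $W$ are *pure*. A *cherry* is a two-edge path centred at a hole vertex. The *weight* of a subgraph is half its degree sum on $W$.

A *$\sigma$-batch* is a family of $h$ edge-disjoint forests such that:

- each forest has weight at most $\min(\sigma,w-\sigma)$ and even degree at every hole vertex;
- every vertex of $W$ has degree congruent to $\sigma$ modulo $2$ in their union.

**Lemma 2.** *Let $S_1,\dots,S_k$ be disjoint nonempty subsets of $U$, with $|S_g|=\sigma_g$. Suppose $G-\bigcup S_g$ is decomposed into cycles and, for each $g$, a $\sigma_g$-batch $\mathcal B_g$. Then $G$ has a decomposition in which:*

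- *each cycle is replaced by a cycle with the same length and the same hole vertices;*
- *each $F\in\mathcal B_g$ is replaced by a connected graph with $|E(F)|+2\sigma_g$ edges, degree $2$ on $S_g$, the same degrees as $F$ on $U\setminus S_g$, and degrees $0$ or $2$ on $W$.*

*In particular, $F$ becomes a cycle if its hole degrees are at most $2$.*

*Proof.* Give each cycle and forest its own colour. Replace each $S_g$ by one new vertex $s_g$. To each forest of $\mathcal B_g$ add $2\sigma_g$ edges from $s_g$ to $W$: one to each vertex of odd degree, and the rest in parallel pairs.

Every colour now has even degrees, with degree sum at most $2w$ on $W$. The number $\mu_g(z)$ of edges between $s_g$ and $z\in W$ has average $\sigma_g$ and is congruent to $\sigma_g$ modulo $2$.

Fix $\alpha,\beta\in W$. Partition $E_{\alpha\beta}$ into classes in two ways: by colour, and by the end outside $\{\alpha,\beta\}$. In each class, the numbers of edges at $\alpha$ and at $\beta$ differ by an even number, which we call its *surplus*. Suppose some class $Q$ has surplus at least $4$.

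Within each class, pair edges at $\alpha$ with edges at $\beta$ as far as possible. In a colour class, do this so that the end edges of each $\alpha$–$\beta$ path of that colour avoiding the vertices $s_g$ are paired (ignoring the one-edge path). Pair the remaining edges of each class among themselves, except in $Q$.

The union of the two pairings has a path component, and its two extreme members are unpaired edges of $Q$. Interchange $\alpha$ and $\beta$ in every edge of this component. This has the following effects.

- The graph $G-\bigcup S_g$ is still decomposed, because each of its pairs $\{\alpha z,\beta z\}$ moves together.
- Parities are preserved, no surplus increases, and the surplus of $Q$ falls by $4$.
- Cycles remain cycles.
- Forests remain forests. Indeed, identifying $\alpha$ with $\beta$ in a forest creates at most one cycle, which comes from its $\alpha$–$\beta$ path. That path still has distinct ends.

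The sum of the squares of all colour degrees and all $\mu_g(z)$ has decreased. So we eventually reach a state in which every surplus, for every $\alpha,\beta$, is at most $2$. The parities and averages then force all colour degrees on $W$ to be $0$ or $2$, and $\mu_g(z)=\sigma_g$ for all $g,z$.

Replace the $\sigma_g$ edges $zs_g$ by the edges from $z$ to $S_g$. Apply Lemma 1 to each $S_g$. Each colour of $\mathcal B_g$ now has degree $2$ on $S_g$, and $S_g$ lies in one of its components. Every nontrivial component contains a cycle, and every cycle meets $S_g$. So the colour is connected. ∎

## 3. Proof of Theorem A

Assume (N1)–(N4), and put $w=v-u=2h$. By [11, 12] we may assume that $m>w$, and that $m\ge17$ if $m$ is odd. We need $t=h(2u+w-1)/m$ cycles. Define
$$\ell=m-w,\qquad m=2J+\varepsilon\quad(\varepsilon\in\{0,1\}),\qquad D=J-\ell,$$
$$t=\lambda h+c\quad(0\le c<h),\qquad \theta=c/h,\qquad x=2t-(v-1),\qquad \delta=\lambda D-x.$$
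An $m$-cycle with $j$ hole vertices has $m-2j$ pure edges and misses $j-\ell\le D$ vertices of $W$. In total the cycles must miss $hx$ vertices.

We have $(\lambda+\theta)m=2u+w-1>2m$. Thus $\lambda\ge2$, with $\theta>0$ if $\lambda=2$. Both $m\theta$ and $\ell\theta=m\theta-2c$ are integers. The number $x$ is even, and $x\ge0$ by (N3). Direct calculation gives $x=u-\ell(\lambda+\theta)$ and
$$w-1=(\lambda+\theta)(w-\ell)-2x=\varepsilon\lambda+2\delta+\theta(w-\ell).\tag{1}$$
In particular $w-\ell=2D+\varepsilon>0$. For odd $m$, (N4) says that $\lambda+\theta\le w-1$.

We introduce hole vertices as they are needed. Once $t$ cycles of length $m$ decompose the resulting graph, counting edges shows that there are exactly $u$ hole vertices.

### 3.1 The first construction

**Lemma 3.** *Suppose that*
$$\lambda=\lambda_0+\lambda_1+2\lambda_2,\qquad x=x_1+\dots+x_{\lambda_1}+2\lambda_2D,$$
*where the $\lambda_i$ are nonnegative integers, $\lambda_2=0$ unless $D$ is odd, and each $x_g$ is even with $0\le x_g\le D$. Suppose that the integers $\kappa_g=(3(\ell+x_g)-m)/2$ are nonnegative, and that*
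$$\sum\kappa_g\ge\ell(1-\theta)\quad\text{if }\lambda_0=0<c.\tag{2}$$
*Then $K_v-K_u$ decomposes into $m$-cycles.*

*Proof.* If $\lambda_0=0<c$, take a set $R$ of $\ell$ hole vertices and integers $0\le a_g\le\kappa_g$ with sum $\ell(1-\theta)$. Otherwise take $|R|=\ell(\lambda_0+\theta)$ and all $a_g=0$. Introduce these colours:

- $\lambda_0h+c$ colours, each with $\ell$ vertices of $R$ and $w-\ell$ pure edges;
- for each $g$, a family of $h$ colours, each with $a_g$ vertices of $R$ and $e_g=m-2(\ell+x_g)$ pure edges;
- if $m$ is odd, $\lambda_2$ colours, each with $w$ pure edges and no vertices of $R$.

Assign the vertices of $R$ cyclically, so that each belongs to exactly $h$ colours. Give each colour two edges at each of its vertices in $R$. By (1), the pure edges can be distributed as stated. Apply Lemma 1 with $T=W$.

Colours of the first kind become $m$-cycles. Those of the third kind become Hamilton cycles of $K_W$.

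For family $g$, put $\sigma_g=\ell+x_g-a_g$. Each of its colours has weight $e_g+a_g$, and
$$e_g+a_g\le\sigma_g,\qquad e_g+a_g+\sigma_g=w-x_g.$$
The weight is therefore at most $h$. So each colour has degrees at most $1$ on $W$ and is a forest. The union of the family has degree $e_g+a_g\equiv\sigma_g\pmod 2$ throughout $W$. Thus the family is a $\sigma_g$-batch of forests with $m-2\sigma_g$ edges each.

It remains to supply $\lambda_2$ sets of $w$ cycles. If $m$ is even, use $\lambda_2$ copies of $K_{m,w}$. Each decomposes into $m$-cycles by Sotteau's theorem [16], since both parts are even and have size at least $m/2$.

If $m$ is odd and $\lambda_2>0$, then $J=\ell+D$ is even. Treat each of the $\lambda_2$ Hamilton cycles as follows. Cut it at antipodal vertices $\alpha,\beta$ into paths $P_1,P_2$. Take an auxiliary Hamilton cycle $Q$ on $W$ in which $\alpha,\beta$ are at distance $2$. Along each of its two arcs from $\alpha$ to $\beta$, put the edges alternately into $Q_1$ and $Q_2$, starting with $Q_1$. Each $Q_i$ has $h$ edges, and its odd vertices are $W\setminus\{\alpha,\beta\}$.

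Realise the edges of $Q$ as cherries centred alternately at two new hole vertices. Pair each edge of $P_i$ with a cherry of $Q_i$ having a different pair of ends. This gives two $(J-1)$-batches of forests with $3$ edges each.

Lemma 2 now completes every forest to an $m$-cycle. ∎

### 3.2 Where the first construction applies

We show that Lemma 3 applies unless
$$m\text{ is odd},\quad c>0,\quad\text{and either }\delta\le0,\text{ or }\delta=1\text{ and }\ell\ge5.\tag{$*$}$$

Assume that $(*)$ fails. If $m$ is even, then $m\theta$ is odd, so $c>0$, and (1) gives
$$2\delta\ge w(1-\theta)>\ell(1-\theta)>0.\tag{3}$$
If $m$ is odd and $c=0$, then (1) and (N4) give $\delta\ge0$. So $\delta\ge0$ in every case.

Put $\lambda_0=1$ if $\delta\ge D$, and $\lambda_0=0$ otherwise. With $\mu=\lambda-\lambda_0$ we have $x\le\mu D$.

**Case 1: $x\le2\mu\lfloor D/2\rfloor$.** Take $\lambda_1=\mu$, $\lambda_2=0$, and even numbers $x_g$ with sum $x$ that differ by at most $2$. Then
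$$\Sigma:=2\sum\kappa_g=u-w+1+(m-3\ell)(\lambda_0+\theta).\tag{4}$$
If $\lambda_0=0$, then $x\ge(\lambda-1)D+1$, which gives
$$\Sigma\ge(\lambda-3)\frac{m-3\varepsilon}{2}+3(\ell+1-\varepsilon).\tag{5}$$

Suppose some $\kappa_g<0$. Then $m>3\ell$, and hence $m\ge8$. The $\kappa_g$ differ by at most $3$, so $\Sigma\le4\mu-6$. Each possibility contradicts this.

- If $\lambda=2$, then (4) gives $\Sigma>2$.
- If $\lambda\ge3$ and $\lambda_0=1$, then $2(u-w+1)\ge(\lambda-3)m+6$, so $\Sigma\ge4\lambda-9$.
- If $\lambda\ge3$, $\lambda_0=0$ and $\ell\ge2$, then (5) and $\ell\equiv\varepsilon\pmod 2$ give $\Sigma\ge4\lambda-3$.
- If $\lambda\ge3$, $\lambda_0=0$ and $\ell=1$, then $m$ is odd, $\theta=0$ and $2u=(\lambda-1)m+2$. Hence $\lambda\equiv1\pmod4$, and (5) gives $\Sigma\ge7\lambda-18>4\lambda-6$.

To check (2), let $\lambda_0=0<c$. For $\lambda\ge3$, (5) gives $\Sigma\ge3\ell$. For $\lambda=2$, equation (1) and $\delta\le D-1$ give $\ell\le2c$. Then
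$$\Sigma-2\ell(1-\theta)=u-w+1+2c-2\ell\ge1+2c-\ell>0.$$

**Case 2: $x>2\mu\lfloor D/2\rfloor$.** Now $D$ is odd. Take $\lambda_1=\mu D-x$, $2\lambda_2=x-\mu(D-1)$, and all $x_g=D-1$. Every $\kappa_g$ equals $\kappa=(m-6-3\varepsilon)/4\ge0$.

To check (2), let $\lambda_0=0<c$. Then $\lambda_1=\delta$ and $1\le\delta<D$. So $D\ge3$, and
$$2\kappa=\ell+D-3-\varepsilon\ge\ell-1\ge\ell(1-\theta)\ge 1.$$
This suffices if $\delta\ge2$. If $\delta=1$ and $m$ is even, then (3) gives $\ell(1-\theta)=1\le\kappa$. If $\delta=1$ and $m$ is odd, then $\ell\le3$, so $\ell(1-\theta)\le2\le\kappa$.

### 3.3 The second construction

Assume $(*)$. We apply Lemma 2 twice. The first application builds $c$ cycles and $h-c$ temporary closed trails. We then cut up the trails and use their pieces in the other $\lambda h$ cycles.

If one forest is larger than another, some edge can be moved from the larger to the smaller without creating a cycle. Hence:

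> **(F)** A partition of a graph into forests can be changed into a partition into forests with any sequence of sizes that the original sequence majorises. Empty forests are allowed.

**Parameters for the first $c$ cycles.** Choose $r\in\{1,2\}$ with $r\equiv m\theta\pmod2$. Then $rh\equiv c$ and $r\equiv\lambda+1\pmod 2$. Write $rh$ as a sum of $c$ positive odd numbers that differ by at most $2$. Let $e$ be the largest, and let $b$ of them equal $e-2$.

Both $\ell\theta$ and $(w-\ell)\theta$ are positive integers congruent to $r$ modulo $2$. So $rh/c\le\min(\ell,w-\ell)$. Since $\ell$ and $w-\ell$ are odd,
$$e\le\min(\ell,w-\ell)\le h.$$
Put $\sigma=(m-e)/2$. Then $\sigma\ge h$ and $e\le w-\sigma$. Define the integer $f$ by
$$\sigma+f=\frac{m\theta-r}{2}+2(h-c),\qquad\text{or equivalently}\qquad fh=b+(h-c)(w-\sigma).\tag{6}$$

**Parameters for the other cycles.** We have $h\ge5$ because $17\le m<2w$. Also $\ell\ge3$, because $\ell$ is odd and $0<\ell\theta<\ell$. By (1),
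$$\lambda-(h-c)=h(1-\theta)+\ell\theta-1-2\delta\ge3.$$
Indeed, the integer $h(1-\theta)+\ell\theta$ exceeds $3$. When $\delta=1$ it exceeds $5$, since then $h,\ell\ge5$ and $m\ne15$.

Let $y=(w-1-r-\lambda)/2$. This is a nonnegative integer by (N4) and the parity of $r$. Equation (1) gives $y\le D\le(m-7)/2$. Split $y$ as evenly as possible among the last three of the indices $1,\dots,\lambda$. Call the shares $y_g$, with $y_g=0$ for all other indices. Then $e_g=2y_g+1$ satisfies
$$e_g\le\min(m/3,\,w-\ell),\qquad r+\sum e_g=w-1.\tag{7}$$
Put $\sigma_g=J-2$ for $g\le h-c$, and $\sigma_g=(m-e_g)/2$ otherwise. Then $\sigma+f+\sum\sigma_g=u$.

**The pure edges.** Decompose $K_W$ into $M_0,M_1,\dots,M_\lambda$ so that:

- $M_0$ has $rh$ edges and all degrees congruent to $\sigma+f$ modulo $2$;
- for $g\ge1$, $M_g$ has $e_gh$ edges and all degrees congruent to $\sigma_g$ modulo $2$.

We take each graph to consist of $w$-cycles, at most one $h$-cycle, and a perfect matching if its degrees are odd. Since $u$ is odd, an odd number of perfect matchings is needed. Apply [4] to $K_W-I$, and obtain these matchings from $I$ and by halving $w$-cycles.

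By (F), $M_0$ splits into $c$ forests with the chosen sizes $e$ and $e-2$. To see this, note that $M_0$ is a matching, an $h$-cycle, a $w$-cycle, or a matching with an $h$-cycle. These have forest partitions of sizes $(h)$, $(h-1,1)$, $(h,h)$ and $(h+1,h-1)$ respectively. The only possible failure is an $h$-cycle with $c=1$. But $c=1$ forces $\ell=h$ and $m\theta=3$, so $\sigma+f$ is odd and $M_0$ is a matching.

**First application of Lemma 2.** Since $M_0$ has maximum degree at most $3$ and $w\ge10$, there is a perfect matching $N$ on $W$ that is edge-disjoint from $M_0$. Take $f$ hole vertices and split the edges at each into cherries along $N$. List the cherries centre by centre, using the same order of $N$ each time.

Add one cherry to each of the $b$ smaller forests, taking these from the start of the list. By (6), the rest of the list splits into $h-c$ blocks of $w-\sigma\le h$ consecutive cherries. Each block has degrees at most $1$ on $W$, so it is a forest. These $h$ forests form a $\sigma$-batch.

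For each perfect matching used in $M_1,\dots,M_\lambda$, add a temporary hole vertex that turns it into $h$ triangles. Apply Lemma 2 and delete the temporary vertices. We obtain:

- $c$ cycles of length $m$;
- new graphs $M_1,\dots,M_\lambda$ with the same sizes and degree parities as before;
- $h-c$ connected Eulerian graphs $T_1,\dots,T_{h-c}$, with no pure edges and with degree $2$ throughout $W$.

**Second application.** For $g\le h-c$, cut an Euler tour of $T_g$ into $h$ four-edge paths with ends in $W$. Match these paths to the $h$ edges of $M_g$ so that no edge has both ends on its path. Hall's theorem allows this, because each edge is forbidden for at most one path and each path forbids at most three edges. The result is a $(J-2)$-batch of five-edge forests with hole degrees at most $2$.

For $g>h-c$, recall that $K_W$ is the union of $h$ Hamilton paths. So (F) splits $M_g$ into $h$ forests of $e_g$ edges each. By (7), they form a $\sigma_g$-batch.

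Lemma 2 completes all these forests to $m$-cycles. This proves Theorem A. ∎

## 4. Proof of Theorem B

The notation of this section is independent of Section 3.

### 4.1 Tools

Packings of $K^*_{p,q}$ are considered up to the choice of $I$.

**(T1)** [11, Lemma 3.6]. Suppose a cycle decomposition of $K^*_{p,q}$ includes three cycles of lengths $m,m',m''$, with $m+m'\le3m''$ and $m+m'+m''\le2p$. Then there is a decomposition with $m,m'$ replaced by $m+m'$ and all other lengths unchanged.

**(T2)** [11, Lemma 3.4]. A cycle packing of $K^*_{p,q}$ can be changed, keeping its lengths, so that its degrees within each part differ by at most $2$.

**(T3)** (Keevash [14]). There is an integer $k_0$ such that for every $d>0$ some $\zeta>0$ has the following property. Let $m\in\{4,6\}$. Let $H$ be a sufficiently large bipartite graph with part sizes within a factor $4$, density $\rho\ge d$, even degrees, and size divisible by $m$. Suppose any $k\le k_0$ vertices in one part have as common neighbours a proportion $(1\pm\zeta)\rho^k$ of the other part. Then $H$ decomposes into $m$-cycles.

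**(T4)** (Granet [9], building on Kühn and Osthus [15]). For every $d>0$ there is $\tau>0$ such that the following holds for every $\nu>0$ and all large $n$. Consider a bipartite digraph with parts of size $n$ and all in- and outdegrees equal to $r\ge dn$. Suppose that for each subset $X$ of a part with $\tau n\le|X|\le(1-\tau)n$, at least $|X|+\nu n$ vertices have at least $\nu n$ inneighbours in $X$. Then the digraph decomposes into Hamilton cycles.

**(T5)** (Baranyai [1]). The entries of a real matrix can be rounded up or down so that every row and column sum is also rounded up or down.

**(T6)** We use the standard Dirac-type fact that a bipartite graph with parts of large size $k$ and minimum degree at least $3k/4$ has a Hamilton path between any two vertices in opposite parts.

### 4.2 Reductions

Write $m_i=2k_i$, so that $2\le k_i\le p$.

**Fixed even $p$ and $q\to\infty$.** Let $A$ be the part of size $p$. It suffices to find cycles on $A$ of lengths $k_i$, allowing double edges as $2$-cycles, with the following property: their union, as a multigraph, splits into $q$ perfect matchings, each containing at most one edge of each cycle. We then subdivide the edges of each matching through its own vertex of the other part.

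For each $k$, take as many complete sets of $p!$ relabelled copies of a $k$-cycle as possible. Place the boundedly many remaining cycles on consecutive intervals around a cyclic ordering of $A$. The union is $\Lambda K_p+\Gamma$, where $\Lambda\to\infty$ and $\Gamma$ is a regular multigraph of bounded size.

Two loopless multigraphs with the same degrees differ by a sum of alternating $4$-cycles. Each alternating $4$-cycle is a difference of two perfect matchings. So $\Gamma$ is an integer combination of perfect matchings. Adding a bounded multiple of the sum of all perfect matchings, which is a multiple of $K_p$, makes the coefficients nonnegative. Since $K_p$ has a $1$-factorisation, so does $\Lambda K_p+\Gamma$.

Suppose a matching $M$ contains two edges of a cycle $C$. Exchange one of them with a parallel edge whose matching misses $C$ and whose cycle misses $M$. At most $2p<\Lambda$ parallel edges are unsuitable, and the exchange creates no new conflict. Repeating this removes all conflicts.

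It remains to prove the theorem for large $p$.

**Reduction to $q\le4p$.** Suppose $q>4p$. Any $p$ of the $k_i$ contain a nonempty sublist whose sum is divisible by $p$, and this sum is at most $p^2$. Remove such sublists until their total first reaches $p^2/2$. The total is $pq_1/2$ for an even $q_1$ with $p\le q_1<3p$. Apply induction on $q$ to $K_{p,q_1}$ and $K_{p,q-q_1}$.

**Reduction of the lengths.** Call a length *long* if it exceeds $p$. Keep one largest length that is not long, if there is one. Split all other lengths that are not long into $4$s and $6$s. By (T1), with the kept length as $m''$, a decomposition for the new list gives one for the old list.

Suppose now that there are counterexamples with $p\to\infty$, $q\le4p$, and lists of this form. Pass to a subsequence on which the proportions of edges required by $4$-cycles, by $6$-cycles and by long cycles all converge. Call a cycle *rare* if it is the kept cycle or if its class has limit $0$. The rare cycles have total length $o(p^2)$.

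Fix a small constant $\xi>0$ with $1/\xi$ an integer; it may depend on the positive limits. **Constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $\xi$.** Let the parts be $A$ and $B$.

### 4.3 A splitting lemma

Call a function on $A\cup B$ *balanced* if its sums on $A$ and on $B$ agree.

**Lemma 4.** *Let $G\subseteq K_{A,B}$ miss $O(\xi p)$ edges at each vertex. For each index $s$, take sets $A_s\subseteq A$ and $B_s\subseteq B$, a number $\rho_s>0$, and a balanced integer function $f_s$ supported on $A_s\cup B_s$. Assume that the number of indices and all $1/\rho_s$ stay bounded as $p\to\infty$, and that:*

1. *$\sum_s f_s=d_G$, and $f_s$ equals $(1\pm O(\xi))\rho_s|B_s|$ on $A_s$ and $(1\pm O(\xi))\rho_s|A_s|$ on $B_s$;*
2. *$\sum_{s:\,a\in A_s,\,b\in B_s}\rho_s=1\pm O(\xi)$ for all $a\in A$ and $b\in B$;*
3. *any three of the $A_s$, and any three of the $B_s$, have $\Omega(p)$ common vertices (repetitions allowed).*

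*Then $G$ decomposes into graphs $H_s$ with degree functions $f_s$. Moreover, for each fixed $k$, any $k$ vertices in one part of $H_s$ have as common neighbours a proportion $(1\pm O_k(\xi))\rho_s^k$ of its other part.*

*Proof.* **A fractional decomposition.** Share each edge $ab$ among the indices with $a\in A_s$ and $b\in B_s$, in proportion to $\rho_s$. Call the shares $x_s(ab)$. The errors $\epsilon_s(v)=f_s(v)-\sum_{e\ni v}x_s(e)$ are balanced, have size $O(\xi\rho_sp)$, and satisfy $\sum_s\epsilon_s=0$.

Put $\rho=\sum_s\rho_s$ and $\rho(v)=\sum_{s:\,v\in A_s\cup B_s}\rho_s$. Both are $\Theta(1)$. For $v$ belonging to the sets of both $s$ and $t$, define
$$\beta_{st}(v)=\frac{\rho_t\epsilon_s(v)-\rho_s\epsilon_t(v)}{\rho(v)},$$
and put $\beta_{st}(v)=0$ otherwise. Then $\beta_{st}=-\beta_{ts}$, $\sum_t\beta_{st}=\epsilon_s$, and $|\beta_{st}|=O(\xi\rho_s\rho_tp)$.

We next make each $\beta_{st}$ balanced. Let $\iota_{st}=\sum_A\beta_{st}-\sum_B\beta_{st}$, so that $\sum_t\iota_{st}=0$. The numbers
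$$\omega_{stu}=(\rho_u\iota_{st}+\rho_s\iota_{tu}+\rho_t\iota_{us})/\rho$$
are alternating in $s,t,u$ and satisfy $\sum_u\omega_{stu}=\iota_{st}$. For each $u$, subtract from $\beta_{st}$ a total of $\omega_{stu}$, spread uniformly over $A_s\cap A_t\cap A_u$. This balances $\beta_{st}$ and preserves its three properties above.

On a complete bipartite graph with parts $X,Y$, a balanced function $\beta$ is the degree function of the weighting
$$ab\longmapsto\frac{\beta(a)}{|Y|}+\frac{\beta(b)}{|X|}-\frac{\sum_X\beta}{|X||Y|}.$$
Take $X=A_s\cap A_t$ and $Y=B_s\cap B_t$. Restricting the weighting to $G$ leaves a balanced error of size $O(\xi)\|\beta\|_\infty$. Iterating, we realise $\beta_{st}$ by a weighting $T_{st}=-T_{ts}$ of $G[X,Y]$ with $|T_{st}|=O(\xi\rho_s\rho_t)$.

Add $\sum_tT_{st}$ to $x_s$. The shares of each edge still sum to $1$. They equal $(1\pm O(\xi))\rho_s$ on $G[A_s,B_s]$, and their degree functions are exactly the $f_s$.

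**Rounding.** Independently put each edge $e$ into $H_s$ with probability $x_s(e)$. By Chernoff's inequality, we may assume that all degree errors are at most $p^{2/3}$ and that the assertion about common neighbours holds. We may also assume that each choice of a vertex below has linearly many options.

First correct the degrees in $A$. If $a$ has a surplus in $H_s$ and a deficit in $H_t$, transfer an edge $ab$ with $b\in B_t$ from $H_s$ to $H_t$. After this stage, every $H_s$ has the correct number of edges.

At each $b\in B$, pair units of surplus with units of deficit. Record a surplus in $H_s$ paired with a deficit in $H_t$ as an arc $s\to t$ labelled $b$. Every index has equal indegree and outdegree. The label of an arc can be moved to any other $b^*\in B_s\cap B_t$: choose $a$ with $ab\in H_s$ and $ab^*\in H_t$, and exchange these two edges.

While arcs remain, take consecutive arcs $s\to t\to u$ and move both labels to one vertex of $B_s\cap B_t\cap B_u$. They then combine into one arc, or cancel if $s=u$. So the process ends with all degrees correct.

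The number of operations is at most $p^{5/3}$ times a constant. We can therefore avoid any vertex that has already been chosen $p^{3/4}$ times, as there are only $o(p)$ of them. Only $o(p)$ edges then change at each vertex. So every choice remains available, and the assertion about common neighbours survives. ∎

### 4.4 Choosing the vertex sets

If the long cycles are rare, omit everything below that concerns them. Otherwise their number $N\le4p$ grows linearly with $p$. Put $K=\xi^{-4}$ and $g=\lceil\xi^2p\rceil$.

**Bins and groups.** Sort the long cycles by length. Set aside the shortest $\lceil\xi N\rceil$ and call them *adjusters*. Set aside boundedly many more, so that the rest form $\xi^{-3}$ consecutive *bins* of $K^2r$ cycles each, for some integer $r$. Also set aside every bin whose half-lengths vary by more than $g$; there are at most $\xi^{-2}$ such bins. Altogether $O(\xi p)$ cycles are set aside. Call them *loose*.

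In each remaining bin, deal the cycles cyclically, in order of length, into $K^2$ *groups* of size $r$, indexed by $(i,j)\in[K]^2$. The sums of half-lengths in two groups of a bin differ by at most the range of the half-lengths in that bin. Let $\sigma$ be the smallest half-length in the bin minus $g$. Then $g\le k-\sigma\le2g$ for every half-length $k$ in the bin.

**Zones and cores.** Fix a part $V\in\{A,B\}$, put $n=|V|$, and fix a cyclic order of $V$. For each bin put $z=\min(n-\sigma,3g)$. Its *zones* $Z_1,\dots,Z_K$ are the intervals of length $z$ starting at the positions $\lfloor in/K\rfloor$. Each vertex lies in $Kz/n\pm O(1)$ zones of the bin.

We choose *cores* $V_i\subseteq V\setminus Z_i$ of size $\sigma$ so that:

- each vertex lies in $K\sigma/n\pm O(1)$ cores of the bin;
- any three cores in $V$, from any bins, share $\Omega(p)$ vertices.

To do this, independently for each bin and each vertex $v$, put $v$ into $\lfloor K/10\rfloor$ random cores $V_i$ with $v\notin Z_i$. With high probability the second property holds and each core has received $n/10\pm O(n/K)<\sigma$ vertices. Fill each core fractionally to size $\sigma$, uniformly over its remaining allowed vertices. The vertex totals now differ by $O(1)$. Round using (T5).

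Group $(i,j)$ uses core and zone number $i$ in $A$, and core and zone number $j$ in $B$.

**Fractional vertex sets.** On $V$, give a grouped cycle of half-length $k$ weight $1$ on its core, $(k-\sigma)/z$ on its zone, and $0$ elsewhere. Let $\phi(v)$ be the total of these weights at $v$, and let $\bar\phi$ be its average. Let $\delta$ be the maximum of $(n-k)/n$ over all grouped cycles. We claim that
$$|\phi(v)-\bar\phi|=O(\xi^2\delta N).\tag{8}$$

Consider one bin. If $z<n-\sigma$, then $\delta\ge g/n=\Omega(\xi^2)$. The counts of cores and zones show that the bin's contribution differs from its average by $O(Kr)=O(\xi^2\delta K^2r)$.

If $z=n-\sigma$, consider instead $1$ minus each weight. This is $(n-k)/z$ on the cycle's zone and $0$ elsewhere. Each vertex lies in $(1\pm O(\xi^2))Kz/n$ zones. The group sums of $n-k$ are at most $r\delta n$ and differ by at most $\delta n$. Since $r\to\infty$, the deviation is again $O(\xi^2\delta K^2r)$. Summing over the bins proves (8).

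Give each adjuster of half-length $k$ the weight
$$\frac kn-\frac{\phi(v)-\bar\phi}{\lceil\xi N\rceil}$$
at $v$. This lies in $[0,1]$, because $1/8\le k/n\le1-\delta$ and the correction is $O(\xi\delta)$. Give every other cycle the constant weight $k/n$.

The weights of each cycle now sum to its half-length on $V$. The total weight at each vertex is half its degree in $K^*_{p,q}$.

Form a matrix with a column for each vertex of $V$ and a row for each long cycle that is not rare. Add one row for the total weight of all rare cycles, and one row each for the remaining $4$-cycles and $6$-cycles. Apply (T5), for both choices of $V$.

Each long cycle that is not rare receives a vertex set of the correct size in each part. For a grouped cycle, this set consists of its two cores and subsets of its two zones. The other three rows give integer functions $d_0,d_4,d_6$, each varying by at most $1$ within a part.

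### 4.5 Choosing the edges

**Rare cycles.** Pack these one at a time, applying (T2) after each. The used degrees are always $o(p)$. So the next cycle can be found greedily if its length is at most $p$, and by (T6) otherwise. After permuting each part, the packing has degree function $2d_0$. Fix this packing, and fix $I$ if it is present.

**Outer paths.** For each group $(i,j)$ choose *terminals* $a,a'\in A_i$ and $b\in B_j$, with all terminals distinct. For each cycle of the group, choose an $a$–$a'$ path of unused edges whose interior consists of $b$ and that cycle's zone vertices.

These paths can be chosen one at a time. In each bin, $O(\xi^4K^2)$ groups have one zone containing a given vertex and the other zone meeting a given zone. Terminals account for at most $2r+o(p)$ further used edges at a vertex. So each relevant vertex has only $O(\xi^4p)$ used edges to the relevant set in the other part, which has size at least $g$. Choose an unused edge at $a'$ and complete the path by (T6).

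**Loose cycles.** Embed each loose cycle on its assigned vertex set using (T6). This is possible because the sets have more than $p/2$ vertices in each part, while all used degrees remain $O(\xi p)$.

**The remaining graph.** Let $G$ consist of the unused edges. By the choice of vertex sets, its degree function is the sum of the degree functions required for:

- for each group $(i,j)$, an $r$-regular graph $H^+$ on $(A_i-a',B_j-b)$ and an $r$-regular graph $H^-$ on $(A_i-a,B_j-b)$;
- a graph with degrees $2d_4$ and a graph with degrees $2d_6$, each omitted if its class is rare.

Let the $\rho_s$ be the densities of these required graphs. Hypotheses 1 and 3 of Lemma 4 hold by construction. For hypothesis 2, each bin contributes
$$(1\pm O(\xi))\cdot2\cdot\frac{K\sigma}{p}\cdot\frac{K\sigma}{q}\cdot\frac r\sigma$$
to every pair of vertices. Up to a factor $1\pm O(\xi)$, this is the proportion of all edges required by that bin. The rare and loose cycles require a proportion $O(\xi)$, so hypothesis 2 holds. Lemma 4 therefore splits $G$ into the required graphs.

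For small enough $\xi$, (T3) decomposes the graphs with degrees $2d_4$ and $2d_6$ into the required $4$-cycles and $6$-cycles.

Finally, consider a group. Direct $H^+$ from $A$ to $B$, direct $H^-$ from $B$ to $A$, and identify $a$ with $a'$. This gives an $r$-regular bipartite digraph with parts of size $n=\sigma-1$. Its density $\rho=r/n$ is bounded away from $0$.

We check the expansion condition in (T4). Let $X$ be a subset of a part with $\tau n\le|X|\le(1-\tau)n$. Let $H\in\{H^+,H^-\}$ contain the edges leaving that part. Let $Y$ be the set of vertices with at least $\nu n$ neighbours in $X$ in the graph $H$. Suppose $|Y|<|X|+\nu n$. Taking complements within parts, regularity gives
$$e_H(X,\overline Y)\le\nu n^2,\qquad e_H(\overline X,Y)\le2\nu n^2.$$
So $H$ has at most $3\nu n^3$ two-edge paths from $X$ to $\overline X$. Lemma 4 gives at least $\tau^2\rho^2n^3/2$ such paths. This is a contradiction for small $\nu$.

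By (T4), $H^+\cup H^-$ therefore decomposes into $r$ paths from $a$ to $a'$, each with vertex set $A_i\cup(B_j-b)$. Join each to one of the group's outer paths. This gives the group's cycles, with their prescribed lengths.

We have decomposed the supposed counterexamples for large $p$. This contradiction proves Theorem B. ∎

## References

1. Zs. Baranyai, On the factorization of the complete uniform hypergraph, in *Infinite and Finite Sets*, North-Holland, 1975.
2. D. Bryant, On almost-regular edge colourings of hypergraphs, *Electron. J. Combin.* 23 (2016).
3. D. Bryant, D. Horsley and B. Maenhaut, Decompositions into 2-regular subgraphs and equitable partial cycle decompositions, *J. Combin. Theory Ser. B* 93 (2005).
4. D. Bryant, D. Horsley and W. Pettersson, Cycle decompositions V: Complete graphs into cycles of arbitrary lengths, *Proc. London Math. Soc.* 108 (2014).
5. D. Bryant and C. A. Rodger, On the Doyen–Wilson theorem for $m$-cycle systems, *J. Combin. Des.* 2 (1994).
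6. D. Bryant, C. A. Rodger and E. R. Spicer, Embeddings of $m$-cycle systems and incomplete $m$-cycle systems: $m\le14$, *Discrete Math.* 171 (1997).
7. C.-C. Chou, C.-M. Fu and W.-C. Huang, Decomposition of $K_{m,n}$ into short cycles, *Discrete Math.* 197/198 (1999).
8. J. Doyen and R. M. Wilson, Embeddings of Steiner triple systems, *Discrete Math.* 5 (1973).
9. B. Granet, Hamilton decompositions of regular bipartite tournaments, arXiv:2209.02988.
10. A. J. W. Hilton, Hamiltonian decompositions of complete graphs, *J. Combin. Theory Ser. B* 36 (1984).
11. D. Horsley, Decomposing various graphs into short even-length cycles, arXiv:1204.3368.
12. D. Horsley and R. A. Hoyte, Doyen–Wilson results for odd length cycle systems, arXiv:1411.3785.
13. D. Horsley and R. A. Hoyte, Decomposing $K_{u+w}-K_u$ into cycles of various lengths, arXiv:1603.03908.
14. P. Keevash, Coloured and directed designs, arXiv:1807.05770, Theorem 3.2 (a case of Theorem 7.8 of *The existence of designs II*).
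15. D. Kühn and D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, arXiv:1202.6219.
16. D. Sotteau, Decomposition of $K_{m,n}$ ($K^*_{m,n}$) into cycles (circuits) of length $2k$, *J. Combin. Theory Ser. B* 30 (1981).
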